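\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Semi-supervised regression at the minimax rate by optimal target vectors of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to constant factors, how much unlabeled data are worth in kernel regression,
and we show that a generalization of the optimal target vector of Angelini, Marinazzo,
Pellicoro and Stramaglia attains this limit. Suppose that $m$ out of $N$ points are labeled,
with noise variance $\sigma^2$, that the input distribution is unknown, and that the target has
source exponent $r$ for a kernel with capacity exponent $\alpha$. The minimax mean squared error
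is of order $\min_{1\le n\le m}\{n^{-2r\alpha}+n^{1-2\alpha}/N+\sigma^2n/m\}$. It is attained by
the median of seven target vectors, each minimizing the training error of iterated kernel ridge
regression. Two consequences follow. First, the saturation at $r=1$, known for noiseless kernel
ridge regression, affects every supervised method; unlabeled points remove it, and order
$m^{1+2\alpha(r-1)}$ of them are necessary and sufficient. Second, when the target is the first
kernel principal component and $N$ is polynomial in $m$, the optimal error from $m$ exact labels
is $m^{1-2\alpha}/N$.
\end{abstract}

\maketitle

\section{Introduction}

Whether unlabeled points can make learning faster is a basic question of semi-supervised
learning; see \cite{lw,asw} for negative and positive answers under geometric assumptions.
Angelini, Marinazzo, Pellicoro and Stramaglia \cite{amps} proposed to complete a partially
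labeled data set with the {\it optimal target vector}, the one which kernel ridge regression
(KRR) fits best. Their estimator reduces to the first kernel principal component \cite{kpca}
when there are no labels, and it was more accurate than KRR in their transductive experiments;
no error bound was given. Related constructions are found in \cite{cvw,joa,wal}. Transforming the
spectrum of a kernel matrix or of a graph Laplacian is another old way of using unlabeled points
\cite{cws,sk,zb}. Its statistical theory is developed in \cite{zhai}, where the bound on the cost of
estimating the transformed kernel needs more than $m^2$ unlabeled points to vanish. Regression
on empirical principal components is studied in \cite{ji,kk}, with upper bounds depending on
eigenvalue gaps.

At a fixed noise level, supervised spectral methods are already minimax optimal for every source
exponent $r\ge1/2$ \cite{cdv,bpr}, and unlabeled points have been invoked for rough targets,
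$r<1/2$ \cite{cy,bk}. The noiseless case is different. Long, Peng and Wu \cite{lpw} proved that
KRR has error $m^{-2\alpha\min(r,1)}$ up to logarithms, so that it {\it saturates} at $r=1$. They
traced this to the representer theorem, which confines the predictor to the span of the kernel
functions of the labeled points. Their lower bound concerns a fixed input distribution, and
leaves open what other predictors can do when this distribution is unknown. For supervised
spectral filters under Gaussian design, the bias bounds of \cite{pcr} contain a term which
corresponds to the case $N=m$ of the middle term in (\ref{R}) below.

Here we find the minimax error for all numbers $m$ of labels and $N$ of points, and for all noise
levels $\sigma\le1$. It is of order
\begin{equation}\label{R}
R=\min_{1\le n\le m}\left\{n^{-2r\alpha}+\frac{n^{1-2\alpha}}{N}+\frac{\sigma^2 n}{m}\right\},
\end{equation}
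with no logarithmic factors. The middle term is the price of not knowing the input distribution.
It arises because a target which is smooth with respect to the kernel operator still inherits the
fine irregularities of the density, and these can be learned from unlabeled points. To reach
(\ref{R}) we let the optimal target vector have an {\it order} $p$, which grows with the amount of
unlabeled data; the criterion of \cite{amps} is $p=2$. To our knowledge, neither the rate
(\ref{R}) nor the lower bound for arbitrary supervised methods was known.

Section II defines the estimator and bounds its error. Section III proves the matching lower
bound and works out the consequences, and Section IV concludes.

\section{Methods}

\subsection{Kernel ridge regression}

Let $K$ be a measurable positive definite kernel with $K(x,x)\le1$ and separable reproducing
kernel Hilbert space $\Hs$, and put $K_x=K(x,\cdot)$. The points $x_1,\dots,x_N$ are independent,
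with unknown law $\rho$. For $j$ in a fixed set $S$ of $m$ indices we observe
$u_j=f(x_j)+\epsilon_j$. Given the inputs, the $\epsilon_j$ are independent and centered, with
variance at most $\sigma^2$, where $0\le\sigma\le1$.

We denote by $L$ the integral operator with kernel $K$ on $L^2(\rho)$, and by
$T=\int K_x\otimes K_x\,d\rho$ its counterpart on $\Hs$. They have the same nonzero eigenvalues,
which lie in $(0,1]$. We write $T_s=T+s$, and $|v|_M^2=\langle v,Mv\rangle_\Hs$ for a positive
operator $M$; in particular $|v|_T^2=\int v^2d\rho$. Our two assumptions are
\begin{gather}
f=L^rg,\qquad \|g\|_{L^2(\rho)}\le1, \label{source}\\
|K_x|^2_{T_s^{-1}}\le k(s):=A\,s^{-1/\alpha}\quad\text{for all }0<s\le1\text{ and }\rho\text{-almost all }x,
\label{lev}
\end{gather}
with $r>0$, $\alpha\ge1$ and $A\ge1$. The first is the usual source condition. The second bounds
the maximal degrees of freedom, as in \cite{lpw}, and follows from the embedding condition of
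\cite{fs}. Note that (\ref{lev}) holds with $\alpha=A=1$ for {\it every} kernel as above and
{\it every} $\rho$. For periodic Sobolev kernels and densities bounded below it holds with $\alpha$
equal to the decay exponent of the eigenvalues (see Section III\,A). The symbols $\lesssim$ and
$\asymp$ hide constants depending only on $\alpha$, $A$, $r$ and on a fixed upper bound
$\bar p\ge\max(2,2r)$ for the order of the estimator.

Let $\bK$ be the $N\times N$ matrix with entries $K(x_i,x_j)/N$; we do not center it. If a full
target vector $\by$ were available, KRR with parameter $\lambda>0$ would fit it by
$\mathbf{G}\by$, where $\mathbf{G}=\bK(\bK+\lambda)^{-1}$. We also need the empirical operators
\[
\hat T_I=\frac1{|I|}\sum_{i\in I}K_{x_i}\otimes K_{x_i},\qquad
\Sigma=\hat T_{\{1,\dots,N\}},\qquad \Sigma_s=\Sigma+s .
\]
In terms of the sampling map $\mathcal{S}v=(v(x_i)/\sqrt N)_{i\le N}$ one has
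$\bK=\mathcal{S}\mathcal{S}^*$ and $\Sigma=\mathcal{S}^*\mathcal{S}$.

\subsection{Optimal target vector}

For real $p\ge2$, we define the optimal target vector of order $p$ as the minimizer $\by^\star$ of
\begin{equation}\label{ot}
\by^\top\mathbf{H}_p\,\by,\qquad \mathbf{H}_p=(\mathbf{I}-\mathbf{G})^p=\lambda^p(\bK+\lambda)^{-p},
\end{equation}
among the vectors with $y_j=u_j$ for $j\in S$. For $p=2$ this is the training error used in
\cite{amps}. For even $p$ it is the training error left after KRR has been applied $p/2$ times,
each time to the previous residuals. We omit the constraint $\|\by\|=1$ of \cite{amps}, because the
norm of a real valued target is not known. With $\bC=(\bK+\lambda)^p$, the solution is
$\by^\star=\bC_{\cdot S}\bC_{SS}^{-1}\mathbf{u}$; it is thus a spectrally transformed kernel
regression in the sense of \cite{zhai}.

Let point $1$ be unlabeled. Put $S'=S\cup\{1\}$, $\bW=(\bC_{S'S'})^{-1}$, $\nu=\lambda^p$ and
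$\bff=(f(x_i))_{i\le N}$. For $\bc\in\mathbb{R}^S$ let
$\bm\omega=\bm\delta_1-\sum_{j\in S}c_j\bm\delta_j$, where the $\bm\delta_i$ are the coordinate
vectors. The form $\bm\omega^\top\bC\bm\omega$ has minimum $1/W_{11}$, reached at
$\bc^\star=\bC_{SS}^{-1}\bC_{S1}$. Block inversion gives the leave-one-out identity
$f(x_1)-\bc^\star\cdot\bff_S=(\bW\bff_{S'})_1/W_{11}$. Define
\begin{equation}\label{ZB}
Z=\frac1{\nu W_{11}}-1=\min_{\bc}\left\{\frac{\bm\omega^\top(\bC-\nu)\bm\omega}{\nu}+\|\bc\|^2\right\},
\qquad B=\nu^2(\bW\bff_{S'})_1^2 .
\end{equation}
Since $y_1^\star=\bc^\star\cdot\mathbf{u}$ and $\bC\succeq\nu$, we obtain
\begin{equation}\label{err}
|y_1^\star-f(x_1)|\le(1+Z)\sqrt B+|\bc^\star\cdot\bm\epsilon|,\qquad \|\bc^\star\|^2\le Z .
\end{equation}
The variable $Z$ depends on the inputs only, and will be controlled by a positive power of
$\Sigma$. The variable $B$ depends on the target, and will be controlled by a negative power.

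\subsection{Powers of the empirical operator}

In this subsection we fix $t\in(0,1]$, put $k=k(t)$, and compare the powers of $\Sigma_t$ with
those of $T_t$. Matrix concentration inequalities would cost a logarithm. We avoid them by the
multilevel Monte Carlo scheme of \cite{ww,krieg}, which we use only to exhibit good coefficients
in variational formulas.

If $w$ is independent of the points of $I$, then $\hat T_Iw$ is an average of terms
$w(x_i)K_{x_i}$ which, given $w$, are independent with mean $Tw$. Hence, by (\ref{lev}),
\begin{equation}\label{mc}
\E|(\hat T_I-T)w|^2_{T_s^{-1}}\le\frac{k(s)}{|I|}\,\E|w|_T^2,\qquad 0<s\le1 .
\end{equation}
We say that a random element of $\Hs$ has {\it degree} at most $j$ in a block of sample points if it
is a sum of square integrable terms, each a function of at most $j$ points of the block.

\medskip\noindent{\bf Lemma 1.} {\it There is an integer $n_0\asymp k$ with the following property.
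Let $v_0\in\Hs$ and $a=|v_0|^2_{T_t^{-1}}$. For a block of $n_0$ sample points there are
coefficients $c_i$, functions of the block, such that $v_0-\sum_ic_iK_{x_i}$ is a finite sum
$\sum_{j\ge0}z_j$, where $z_j$ has degree at most $j$, and}
\[
\E\|\bc\|^2\lesssim a/k,\qquad
\E|z_j|^2_{T_t^b}\lesssim4^{-j}\,t^{b+1}a\quad\text{for }0\le b\le\bar p-1 .
\]

\noindent{\it Proof.} Let $s_j=2^jt$, let $J$ be the first index with $s_J>1$, and let
$\theta=2^{\bar p+3}$. Take disjoint batches $I_j$ of $\lceil\theta k(s_j)\rceil$ points, for
$0\le j<J$. Since $k(s_j)=2^{-j/\alpha}k\ge1$, their total size $n_0$ is of order $k$. Let $P_j$ be
the spectral projector of $T$ on $[s_j,\infty)$, so that $P_J=0$, and define recursively
\[
z_j=(1-P_j)v_j,\qquad w_j=T^{-1}P_jv_j,\qquad v_{j+1}=(T-\hat T_{I_j})w_j .
\]
Then $v_j=z_j+\hat T_{I_j}w_j+v_{j+1}$ for $j<J$, and $v_J=z_J$. This gives the decomposition, with
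$c_i=w_j(x_i)/|I_j|$ for $i\in I_j$. By induction, $v_j$ has degree at most $j$ and depends only
on $I_0,\dots,I_{j-1}$.

Put $a_j=\E|v_j|^2_{T_{s_j}^{-1}}$. On the range of $P_j$ we have $T^{-1}\preceq2T_{s_j}^{-1}$, so
that $\E|w_j|_T^2\le2a_j$. By (\ref{mc}) with $s=s_j$ it follows that $a_{j+1}\le2a_j/\theta$, whence
$a_j\le2^{-(\bar p+2)j}a$. On the range of $1-P_j$ both $T_t$ and $T_{s_j}$ are at most $2s_j$.
Therefore
\[
\E|z_j|^2_{T_t^b}\le(2s_j)^{b+1}a_j\le2^{\bar p}\,4^{-j}t^{b+1}a,\qquad
\E\|\bc\|^2\le\sum_{j<J}\frac{2a_j}{\theta k(s_j)}\lesssim\frac ak .\qquad\square
\]

A set of $n\ge n_0$ points contains $\lfloor n/n_0\rfloor\gtrsim n/k$ disjoint blocks, and we may
average their coefficient vectors. The supports are disjoint, so the average satisfies
$\E\|\bc\|^2\lesssim a/n$. By convexity, the mean square of its residual, in any fixed or random
seminorm, is at most the largest of those of the single blocks. We refer to this as the
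{\it averaged} construction. Inserting it, with $b=0$, in the ridge identity
\[
|v_0|^2_{(\hat T_I+t)^{-1}}=\min_{\bc}\Big\{|I|\,\|\bc\|^2+t^{-1}\Big\|v_0-\sum_{i\in I}c_iK_{x_i}\Big\|_\Hs^2\Big\},
\]
we get
\begin{equation}\label{res}
\E|v_0|^2_{(\hat T_I+t)^{-1}}\lesssim|v_0|^2_{T_t^{-1}}\qquad\text{whenever }|I|\ge n_0 .
\end{equation}
For $\alpha=1$ a bound of this kind is in \cite{mr}. The next lemma extends (\ref{res}) to other
powers, and to vectors which depend on the sample.

\medskip\noindent{\bf Lemma 2.} {\it Let $2\le p\le\bar p$, $N\ge10n_0$ and $k/N\le t^{p-2}$. Fix
$x_1=x$ satisfying (\ref{lev}), and let $Q$ be a block of $n_0$ of the other points. If $v$ has
degree at most $j$ in $Q$, then, with expectations conditional on $x_1$,}
\begin{equation}\label{pow}
\E|v|^2_{\Sigma_t^\beta}\lesssim(1+j)\,\E|v|^2_{T_t^\beta}\qquad\text{for all }|\beta|\le p-1 .
\end{equation}

\noindent{\it Proof.} Let $V$ be the space of the elements of degree at most $j$ in $Q$. It is a
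closed subspace of the Hilbert space of square integrable $\Hs$-valued random variables, and it is
invariant under bounded functions of $T$. Put
$D=N^{-1}\sum_{i\in Q\cup\{1\}}K_{x_i}\otimes K_{x_i}$, and split the remaining points into two
halves $I$ and $I'$, each of size at least $N/5\ge n_0$. We first prove three estimates.

(i) By (\ref{lev}) and the Cauchy--Schwarz inequality, $w(x_i)^2\le k|w|^2_{T_t}$ for all
$w\in\Hs$, almost surely. For $i\in Q$ write $v=\E_iv+(v-\E_iv)$, where $\E_i$ averages over $x_i$.
The first part is independent of $x_i$, so that
\[
\E\,v(x_i)^2\le2\,\E|v|_T^2+2k\,\E|v-\E_iv|^2_{T_t}.
\]
Decompose $v$ into its orthogonal Hoeffding components \cite{es}. Each of them involves at most $j$
points, hence $\sum_{i\in Q}\E|v-\E_iv|^2_{T_t}\le j\,\E|v|^2_{T_t}$. Summing over $Q$ and adding
the point $x_1$, we find
\[
\E|v|_D^2\le\frac{k+2n_0+2jk}{N}\,\E|v|^2_{T_t}\lesssim(1+j)\frac kN\,\E|v|^2_{T_t}.
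\]

(ii) We have $\Sigma_t\succeq(\hat T_I+t)/5$, and likewise for $I'$. By (\ref{res}), any $w$ which
is independent of one of the two halves satisfies
$\E|w|^2_{\Sigma_t^{-1}}\lesssim\E|w|^2_{T_t^{-1}}$.

(iii) Write
\[
(\Sigma-T)v=Dv-\frac{n_0+1}{N}\,Tv+\frac{|I|}{N}(\hat T_I-T)v+\frac{|I'|}{N}(\hat T_{I'}-T)v .
\]
Since $D\preceq\Sigma_t$, we have $|Dv|^2_{\Sigma_t^{-1}}\le|v|_D^2$, which is bounded in (i). Each
of the other three terms is independent of one half, so (ii) applies. Using
$|Tv|^2_{T_t^{-1}}\le|v|_T^2$ for the second term and (\ref{mc}) for the last two, we obtain
\begin{equation}\label{fluct}
\E|(\Sigma-T)v|^2_{\Sigma_t^{-1}}\lesssim(1+j)\frac kN\,\E|v|^2_{T_t}.
\end{equation}

Now (ii) gives (\ref{pow}) for $\beta=-1$. Since $\E|v|_\Sigma^2\le\E|v|_D^2+\E|v|_T^2$, (i) gives
it for $\beta=1$. To interpolate, let $\Pi$ be the orthogonal projector on $V$. For a bounded
positive operator $M$ and $0<\vartheta\le1$ one has $\Pi M^\vartheta\Pi\preceq(\Pi M\Pi)^\vartheta$,
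and $M\mapsto M^\vartheta$ is operator monotone \cite{han}. Applying both facts to
$M=\Sigma_t^{\pm1}$, and recalling that $T$ commutes with $\Pi$, we get (\ref{pow}) for
$|\beta|\le1$.

The other exponents follow by induction, in steps of two. Let $1<\beta\le p-1$. From
$\Sigma_tv=T_tv+(\Sigma-T)v$ and $\Sigma_t\preceq2$ we have
\[
|v|^2_{\Sigma_t^\beta}\le2\,|T_tv|^2_{\Sigma_t^{\beta-2}}+2^\beta|(\Sigma-T)v|^2_{\Sigma_t^{-1}} .
\]
The first term is covered by the induction hypothesis. For the second we use (\ref{fluct}) and
$(k/N)T_t\preceq t^{\beta-1}T_t\preceq T_t^\beta$. Finally let $1-p\le\beta<-1$ and
$w=T_t^{-1}v\in V$. From $v=\Sigma_tw-(\Sigma-T)w$ we have
\[
|v|^2_{\Sigma_t^\beta}\le2\,|w|^2_{\Sigma_t^{\beta+2}}+2\,t^{\beta+1}|(\Sigma-T)w|^2_{\Sigma_t^{-1}} .
\]
Again the first term is covered by the induction hypothesis. For the second we use (\ref{fluct}),
the inequality $t^{\beta+1}k/N\le t^{\beta+p-1}\le1$, and
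$|w|^2_{T_t}=|v|^2_{T_t^{-1}}\lesssim|v|^2_{T_t^\beta}$, which holds because $T_t\preceq2$. There
are at most $\bar p$ steps, and the factor $1+j$ is never multiplied by itself. $\square$

\subsection{Semi-supervised learning}

We can now bound the error of the optimal target vector. Let $C_0\ge1$ be a constant such that
$10n_0\le C_0k$ for all $t$.

\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{source}) and (\ref{lev}). Let $t\in(0,1]$,
$k=k(t)$ and $2\le p\le\bar p$ satisfy $m\ge C_0k$ and $k/N\le t^{p-2}$, and take
$\lambda=t\,(m/N)^{1/p}$. Then there is a function $\Delta$ such that, at an unlabeled point $x_1$,}
\[
\E\big[\,|y_1^\star-f(x_1)|^{2/3}\,\big|\,x_1=x\big]\lesssim\Delta(x)^{1/3},\qquad
\int\Delta\,d\rho\lesssim t^p+t^{2r}+\frac{\sigma^2k}{m}.
\]

\noindent{\it Proof.} Note that $\nu=t^pm/N$ and $\lambda\le t$. We start with $Z$. By the mean value
theorem, $\bC-\nu\preceq p\,\bK(\bK+t)^{p-1}$. Moreover
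$\bm\omega^\top\bK(\bK+t)^{p-1}\bm\omega=|v|^2_{\Sigma_t^{p-1}}/N$, where
$v=K_x-\sum_{j\in S}c_jK_{x_j}$. Thus, for every $\bc$,
\[
Z\le\frac{p}{t^pm}\,|v|^2_{\Sigma_t^{p-1}}+\|\bc\|^2 .
\]
We apply Lemma 1 to $v_0=K_x$, for which $a\le k$. For the residual $v$ of one block of labeled
points, Lemma 2 and the triangle inequality give
\[
\Big(\E|v|^2_{\Sigma_t^{p-1}}\Big)^{1/2}\lesssim\sum_{j\ge0}(1+j)^{1/2}2^{-j}(t^pk)^{1/2}\lesssim(t^pk)^{1/2}.
\]
The averaged construction on $S$ obeys the same bound, and has $\E\|\bc\|^2\lesssim k/m$. Hence,
for almost all $x$,
\begin{equation}\label{EZ}
\E[Z\,|\,x_1=x]\lesssim k/m\le1 .
\end{equation}

We bound $B$ by symmetry, as is customary for leave-one-out errors \cite{zhang}. The points of
$S'$ are exchangeable and $\bW\preceq1/\nu$, so that
\[
\E B=\frac{\nu^2}{m+1}\,\E\|\bW\bff_{S'}\|^2\le\frac{\nu}{m+1}\,\E\,\bff_{S'}^\top\bW\bff_{S'} .
\]
Split $\bff=\bff'+\bff''$, where $\bff'$ is the projection on the eigenvectors of $\bK$ with
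eigenvalue at least $t$. The number $\bff_{S'}'^{\top}\bW\bff'_{S'}$ is the minimum of
$\by^\top\bC^{-1}\by$ over the vectors which agree with $\bff'$ on $S'$; it is therefore at most
$\bff'^{\top}\bC^{-1}\bff'$. Since all $N$ points are exchangeable,
$\E\|\bff''_{S'}\|^2=(m+1)\E\|\bff''\|^2/N$. It follows that
\[
\E B\le\frac{2t^p}{N}\,\E\,\bff'^{\top}\bC^{-1}\bff'+\frac2N\,\E\|\bff''\|^2
\le\frac{2^{p+1}t^p}{N}\,\E\,\bff^\top(\bK+t)^{-p}\bff .
\]
Let $h\in\Hs$ be the projection of $f$ on the eigenfunctions of $L$ with eigenvalue at least $t$,
and let $\mathbf{h}$ be the vector of its values. By (\ref{source}),
\[
\|f-h\|^2_{L^2(\rho)}\le t^{2r},\qquad
|h|^2_{T_t^{1-p}}\le\max_{t\le\mu\le1}\mu^{2r-p}=\max(1,t^{2r-p}).
\]
Furthermore $t^p(\bK+t)^{-p}\preceq\mathbf{I}$, and
$N^{-1}\mathbf{h}^\top(\bK+t)^{-p}\mathbf{h}=\langle h,\Sigma\,\Sigma_t^{-p}h\rangle\le|h|^2_{\Sigma_t^{1-p}}$.
Lemma 2, with $j=0$ and $\beta=1-p$, then yields
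\begin{equation}\label{EB}
\E B\lesssim\|f-h\|^2_{L^2(\rho)}+t^p\,\E|h|^2_{\Sigma_t^{1-p}}\lesssim t^{2r}+t^p .
\end{equation}

Finally we use (\ref{err}). Conditionally on $x_1=x$, H\"older's inequality gives
\[
\E\big[(1+Z)^{2/3}B^{1/3}\big]\le(1+\E Z)^{2/3}(\E B)^{1/3},\qquad
\E|\bc^\star\cdot\bm\epsilon|^{2/3}\le(\sigma^2\E Z)^{1/3}.
\]
By (\ref{EZ}) and (\ref{EB}), the claim holds with $\Delta(x)=\E[B\,|\,x_1=x]+\sigma^2k/m$.
$\square$

\medskip
It remains to choose the parameters. Let $n^\star$ be a minimizer in (\ref{R}). We may suppose
that $m\ge7\lceil C_0A\rceil$, since for bounded $m$ the zero predictor has error at most
$1\lesssim R$. Put
\begin{equation}\label{tune}
k=\max\{A,\min(n^\star,m/C_0)\},\qquad t=(A/k)^\alpha,\qquad
p=\min\left\{\bar p,\;2+\frac{\log(N/k)}{\log(1/t)}\right\},
\end{equation}
with $p=\bar p$ if $t=1$. The conditions of Theorem 1 are met, $k\asymp n^\star$, and
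$t^p=\max(t^{\bar p},t^2k/N)$. As $\bar p\ge2r$, we conclude that $\int\Delta\,d\rho\lesssim R$.
For exact labels $n^\star=m$, and $r$ enters (\ref{tune}) only through the upper bound $\bar p$.

The bound of Theorem 1 holds at almost every $x$ separately, and so the median trick \cite{ny}
turns it into a bound on the mean square. To predict at $x$, form from the other points seven
disjoint groups, each with one seventh of the labeled and of the unlabeled points (rounded down).
Add $x$ to each group and compute there the optimal target vector, tuned by (\ref{tune}) for the
size of the group; this changes $R$ by a constant factor only. Call $\hat f(x)$ the median of the
seven values obtained at $x$. Given $x$ they are independent, and by Markov's inequality each has
squared error larger than $s$ with probability $\lesssim(\Delta(x)/s)^{1/3}$. The median has
squared error larger than $s$ only if four of them do, which has probability
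$\lesssim\min\{1,(\Delta(x)/s)^{4/3}\}$. Integrating over $s$ and then over $x$, we have proved the
following.

\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{source}) and (\ref{lev}), and tune the
estimator as above. At every unlabeled point,}
\[
\E|y_1^\star-f(x_1)|^{2/3}\lesssim R^{1/3},\qquad \E\big(\hat f(x_1)-f(x_1)\big)^2\lesssim R .
\]

\noindent Since $\hat f$ is defined at every $x$, the second bound holds for new points as well.

\section{Minimax rates}

\subsection{Lower bound}

We now show that both bounds of Theorem 2 are optimal. A transductive prediction at $x_1$ is, as a
function of $x_1$, an estimator built from the other points. It is therefore enough to consider
estimators of the function $f$.

\medskip\noindent{\bf Theorem 3.} {\it For every $\alpha\ge1$ there are a kernel and a constant $A$
with the following property. Let $r>0$, $1\le m\le N$, $0<q\le2$, and let the noise be Gaussian with
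variance $\sigma^2\in[0,1]$. Then every estimator $\tilde f$ satisfies
\[
\sup\;\E\int|\tilde f-f|^q\,d\rho\gtrsim R^{q/2},
\]
the supremum being over the pairs $(\rho,f)$ which obey (\ref{source}) and (\ref{lev}).}

\medskip\noindent{\it Proof.} We use Assouad's method \cite{tsy}. For $n\le16N$ we take a reference
measure $\rho_0$ with $n$ cells of equal mass, and functions $\chi_i$ supported in cell $i$, with
$|\chi_i|\le1$, $\int\chi_id\rho_0=0$ and $\int\chi_i^2d\rho_0\asymp1/n$. For $\xi\in\{\pm1\}^n$ put
$\phi_\xi=\sum_i\xi_i\chi_i$. We construct two families of admissible pairs, with amplitude
$\eta>0$; here $\gamma$ and $c_0\le1$ are small positive constants.
\begin{itemize}
\item[(a)] For $\eta^2\le\gamma n^{-2r\alpha}$: the law is $\rho_0$, and $f_\xi=\eta\phi_\xi$.
\item[(b)] For $\eta^2\le\gamma n^{1-2\alpha}/N$: the law has a density $\pi_\xi\in[1/2,2]$ with
respect to $\rho_0$, and $f_\xi=c_0(1+\eta\phi_\xi)$ is the leading eigenfunction of its operator
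$L$, with eigenvalue bounded below by a constant. If $\xi$ and $\xi'$ differ in one coordinate,
then $\|\pi_\xi-\pi_{\xi'}\|^2_{L^2(\rho_0)}\lesssim\eta^2n^{2\alpha-1}$.
\end{itemize}
In (b) the source condition holds, for small $c_0$, simply because $f_\xi$ is an eigenfunction.
Note also that $\eta n^\alpha\le4\sqrt\gamma$ in that case.

For $\alpha>1$ let $\rho_0$ be uniform on the circle $[0,1)$, and take the Sobolev kernel
\[
K(x,x')=\kappa\Big(1+\sum_{l\ne0}|2\pi l|^{-\alpha}e^{2\pi\mathrm{i}l(x-x')}\Big),
\]
with $\kappa$ such that $K(x,x)=1$. Let $L_0$ and $T^{(0)}$ be the operators for $\rho_0$, with
eigenvalues $\mu_l$. A density at least $1/2$ gives $T\succeq T^{(0)}/2$. Hence
$|K_x|^2_{T_s^{-1}}\le2\sum_l\mu_l/(\mu_l+s)$, and (\ref{lev}) holds with $A$ depending only on
$\alpha$. Let $\chi_i(x)=\chi(nx-i)$, $0\le i<n$, where $\chi\ne0$ is smooth, supported in $(0,1)$,
with mean zero and $|\chi|\le1$.

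Denote by $\Lambda^s$, for $s>0$, the Fourier multiplier $|2\pi l|^s$. If $\nabla_h^d$ is the
centered difference with step $h$ and even order $d>s$, then $\Lambda^s$ is a constant multiple of
$\int_0^\infty\nabla_h^d\,h^{-1-s}dh$, as one checks on each Fourier mode. In the norms of $L^2$ and
$L^\infty$ we have $\|\nabla_h^d\phi\|\le\min(2^d\|\phi\|,h^d\|\phi^{(d)}\|)$. Splitting the integral
at $h=1/n$, we get
\begin{equation}\label{frac}
\|\Lambda^s\phi_\xi\|_\infty\lesssim n^s,\qquad\|\Lambda^s\chi_i\|_{L^2}\lesssim n^{s-1/2}
\end{equation}
for $s=\alpha$ and $s=r\alpha$. Since $L_0^{-r}\phi_\xi=\kappa^{-r}\Lambda^{r\alpha}\phi_\xi$,
family (a) is admissible. For family (b) we solve the eigenvalue equation for the density, and set
\[
\pi_\xi=\frac1{\zeta_\xi}\,\frac{1+\eta\Lambda^\alpha\phi_\xi}{1+\eta\phi_\xi},
\]
where $\zeta_\xi$ normalizes. By (\ref{frac}), for small $\gamma$ the last fraction, and hence
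$\zeta_\xi$, lies in $[0.9,1.1]$. Then
\[
Lf_\xi=L_0(\pi_\xi f_\xi)=\frac{c_0}{\zeta_\xi}\,L_0(1+\eta\Lambda^\alpha\phi_\xi)=\frac{\kappa}{\zeta_\xi}\,f_\xi .
\]
This is the largest eigenvalue, because $T\preceq2T^{(0)}$ bounds the second one by
$2\kappa(2\pi)^{-\alpha}<\kappa/2$. Changing one coordinate of $\xi$ changes the fraction by
$\lesssim\eta n^{\alpha-1/2}$ in $L^2$, again by (\ref{frac}), and changes $\zeta_\xi$ by no more
than that. This proves (b).

For $\alpha=1$ take $K(x,x')=(1+\delta_{xx'})/2$ on the positive integers; (\ref{lev}) is automatic.
Let $\rho_0$ be uniform on $\{1,\dots,2n\}$, and let $\chi_i$ equal $1$ at $2i-1$ and $-1$ at $2i$.
Then $L_0\phi_\xi=\phi_\xi/(4n)$, which gives (a). For the density $\pi_\xi=1+\tau\phi_\xi$ one finds
\[
L(1+\eta\phi_\xi)=\frac{(2n+1)(1+\eta\tau)+(\eta+\tau)\phi_\xi}{4n}.
\]
Thus $f_\xi$ is an eigenfunction if $\tau=2n\eta/(1-(2n+1)\eta^2)$, and for small $\gamma$ we have
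$\tau\le4n\eta\le1/2$. The eigenvalue exceeds $1/2$ while $L$ has unit trace, so it is the largest.
Finally $\|\pi_\xi-\pi_{\xi'}\|^2_{L^2(\rho_0)}=4\tau^2/n\lesssim\eta^2n$, which gives (b).

In either family, let $\xi$ and $\xi'$ differ only in coordinate $i$. The Kullback--Leibler
divergence between the laws of the $N$ inputs is zero in (a). In (b) it is at most
$2N\|\pi_\xi-\pi_{\xi'}\|^2_{L^2(\rho_0)}\lesssim\gamma$. Given the inputs, the laws of the labels
differ only at the points of cell $i$, which has mass at most $2/n$. If $n\ge16m$, this cell
contains a labeled point with probability at most $1/8$. If instead $\eta^2\le\gamma\sigma^2n/m$,
the mean divergence between the laws of the labels is at most $4m\eta^2/(n\sigma^2)\le4\gamma$.
Under either condition, Pinsker's inequality shows that for small $\gamma$ the two laws of the
whole data set are at total variation distance at most $1/2$.

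On cell $i$ the two targets differ by at least $2c_0\eta|\chi_i|$, so that at each point any
prediction misses one of them by at least $c_0\eta|\chi_i|$. Averaging over $\xi$, summing over
the cells and using $\rho\ge\rho_0/2$, we obtain
\begin{equation}\label{ass}
\max_\xi\E\int|\tilde f-f_\xi|^q\,d\rho\gtrsim\sum_i\int|c_0\eta\chi_i|^q\,d\rho_0\gtrsim\eta^q .
\end{equation}

We are left with the choice of $n$ and $\eta$. Put $\psi(n)=n^{-2r\alpha}+n^{1-2\alpha}/N$; at least
one of the families is available whenever $\eta^2\le\gamma\psi(n)/2$. If $\sigma^2\le\psi(m)$, take
$n=16m$ and $\eta^2=\gamma\psi(n)/2$; then $R\le2\psi(m)\lesssim\eta^2$. Otherwise let $n$ be the
largest integer with $\psi(n)>\sigma^2n/m$, so that $1\le n<m$, and take
$\eta^2=\gamma\sigma^2n/(2m)$; then $R\le2\sigma^2(n+1)/m\lesssim\eta^2$. In both cases
(\ref{ass}) proves the theorem. $\square$

\subsection{Kernel principal components}

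The link with principal components found in \cite{amps} holds for every order. Indeed
$\mathbf{H}_p$ is a decreasing function of $\bK$, so that without labels the unit vector minimizing
(\ref{ot}) is the first kernel principal component. With a single label $u_j$ we have
$\by^\star=u_j\bC\bm\delta_j/C_{jj}$, which is the power method applied to $\bK+\lambda$. As
$p\to\infty$ at fixed $\lambda$ it tends to a multiple of the first component, provided that this is
simple and does not vanish at $x_j$.

Our bounds tell by how much labels improve the estimate of this component. Suppose that $f$ is the
leading eigenfunction of $L$, with norm at most one and eigenvalue $\mu\ge\mu_0$, for a small
constant $\mu_0>0$. Let the labels be exact, and let $N$ be at most a fixed power of $m$. Then
$f=L^r(\mu^{-r}f)$ for every $r$, and we may fix $r$ so large that $m^{-2r\alpha}\le m^{1-2\alpha}/N$.
Since $\hat f$ is homogeneous in the labels, Theorem 2 applies up to the constant factor
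$\mu_0^{-2r}$. Conversely, family (b) with $n=16m$ consists of targets of this kind. Therefore the
minimax mean squared error for the first kernel principal component is
\[
\asymp\;\frac1N\cdot\frac1{m^{2\alpha-1}} .
\]
The effects of unlabeled points and of labels multiply, and no gap between eigenvalues is required.

\subsection{Transductive inference}

The first two terms in (\ref{R}) decrease with $n$ and the third increases. Up to a constant, we
may thus balance each of the first two against the third separately, and use the larger of the two
values of $n$. This gives
\begin{equation}\label{four}
R\asymp m^{-2r\alpha}+\Big(\frac{\sigma^2}{m}\Big)^{\frac{2r\alpha}{2r\alpha+1}}
+\frac{m^{1-2\alpha}}{N}+\Big(\frac{\sigma^2}{m}\Big)^{1-\frac1{2\alpha}}N^{-\frac1{2\alpha}} .
\end{equation}
The sum $R_\infty$ of the first two terms is the minimax error for known $\rho$: in that case
unlabeled points can be generated at will, while family (a) still applies.

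Table \ref{tab} shows the case of exact labels. For $N=m$, Theorem 3 says that no supervised method
improves on $m^{-2\alpha\min(r,1)}$. The saturation found in \cite{lpw} is therefore unavoidable
when $\rho$ is unknown, even for predictors which do not obey the representer theorem. For $r>1$
our estimator beats all supervised methods in worst case error, KRR included, by a factor of order
$\min\{N/m,\;m^{2\alpha(r-1)}\}$. For example, with $\alpha=r=2$ the error goes from $m^{-4}$ to
$m^{-8}$ as $N$ grows from $m$ to $m^5$. Taking $\alpha=1$, we find the rate $m^{-2r}+1/(mN)$ for all
bounded kernels, with no assumption at all on $\rho$.

\begin{table}[h]
\caption{\label{tab}Order of the minimax mean squared error with $m$ exact labels and $N$ points,
from Theorems 2 and 3.}
\begin{ruledtabular}
\begin{tabular}{lcc}
number of points & $r\le1$ & $r>1$\\
\hline
$N\asymp m$ & $m^{-2r\alpha}$ & $m^{-2\alpha}$\\
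$m\le N\le m^{1+2\alpha(r-1)}$ & & $m^{1-2\alpha}/N$\\
$N\ge\max(m,\,m^{1+2\alpha(r-1)})$ & $m^{-2r\alpha}$ & $m^{-2r\alpha}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For general noise let $n_\infty=\min\{m,(m/\sigma^2)^{1/(2r\alpha+1)}\}$, so that
$R_\infty\asymp n_\infty^{-2r\alpha}$. Then
\begin{equation}\label{need}
R\asymp R_\infty\quad\text{if and only if}\quad N\gtrsim n_\infty^{\,1+2\alpha(r-1)} .
\end{equation}
Sufficiency follows by taking $n\asymp n_\infty$ in (\ref{R}). Conversely, $R\lesssim R_\infty$ forces
$n^\star\lesssim n_\infty$, because of the third term or of the constraint $n\le m$. The middle term
then gives $n_\infty^{1-2\alpha}/N\lesssim n_\infty^{-2r\alpha}$. Setting $N=m$ in (\ref{need}), we see
that unlabeled points can improve the rate exactly when
\[
r>1\quad\text{and}\quad\sigma\ll m^{-\alpha/(1+2\alpha(r-1))} .
\]
In particular they cannot do so at a fixed noise level, in agreement with the classical theory
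\cite{cdv,bpr}.

\section{Conclusions}

We have extended the optimal target vector of \cite{amps} to arbitrary order, and proved that it
leads to minimax optimal semi-supervised regression under (\ref{source}) and (\ref{lev}), for all
sample sizes and all noise levels $\sigma\le1$. Unlabeled points give a polynomial gain for smooth
targets observed with little noise, and (\ref{need}) tells how many of them are needed. A single
target vector is optimal for the loss $|\cdot|^{2/3}$; our proof of optimality in mean square uses
the median of seven. The tuning (\ref{tune}) requires $\alpha$ and $A$, and in the noisy case also
$r$ and $\sigma$. A fully data driven choice of the parameters, and the analysis of the estimator
with the unit norm constraint, are left open.

\end{document}
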